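# The Wright–Malécot formula for self-regulating populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Wright–Malécot formula for a population whose density is finite, fluctuates, and is controlled only by local competition. The model is the discrete-time contact process on $\mathbb Z^d$, $d\ge2$, with finite-range or power-law dispersal, at any parameters for which it survives. In the plane we obtain Malécot's Bessel formula, including the effective neighbourhood size, with polynomially small errors. We also show that an allelic family converges to a superprocess cluster, and that allele frequencies have Gaussian fluctuations. Only the mutation rate tends to zero.

## 1. Introduction

Sample two individuals at separation $x$ from a planar population at equilibrium. Suppose each birth creates a new allele with probability $\mu$. Wright [Wr] and Malécot [Ma] predicted that the two carry the same allele with probability

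$$F_\mu(x)\approx\frac{K_0(\sqrt{2\mu}\,|x|/\sigma)}{\mathcal N+\log(\sigma/\sqrt{2\mu})}.\tag{1}$$

Here $K_0$ is the modified Bessel function and $\sigma$ is the dispersal distance. The constant $\mathcal N$ is the neighbourhood size, into which we absorb the logarithm of a local length scale.

Felsenstein [Fe] showed that the assumptions behind (1) are inconsistent: without density regulation, the population clumps. Barton, Depaulis and Etheridge [BDE] argued that (1) should hold for locally regulated populations, with effective parameters. The best rigorous results I know are the following.

* **Prescribed density.** Formula (1) holds in the stepping stone model [Sa1]. Family sizes and shapes are known for that model and the voter model [Sa2, BCL].
* **Infinite density and vanishing genetic drift.** Forien [Fo] and Forien and Wiederhold [FW] proved short- and long-range Wright–Malécot formulae, and Gaussian fluctuations, for spatial $\Lambda$-Fleming–Viot processes whose impact parameter tends to zero.
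* **The discrete-time contact process.** A single lineage satisfies a central limit theorem [BCDG]. For $d=1$ the lineages converge to the Brownian web [BGS]. For $d\ge3$ and $\mu=0$, decay like $|x|^{2-d}$ is stated in [BiG, Remark 2.3].
* **Local regulation in the plane.** For logistic branching random walks at high density, Birkner, Depperschmidt and Schlüter [BDS] proved that $F_\mu(x)\to1-1/\gamma$ when $|x|\asymp N$, $\mu\asymp N^{-2\gamma}$ and $\gamma\ge1$. This limit does not detect $K_0$, $\sigma$ or $\mathcal N$. On the natural scale $\gamma=1$ it says only that $F_\mu\to0$. Larger samples are listed there as an open question.

### The model

Fix $d\ge2$, $q\in(0,1)$ and $p:\mathbb Z^d\to[0,1]$. Each site holds at most one adult. In each generation, an adult at $z$ sends a seed to $z+y$ with probability $p(y)$, independently for all $y$, and then dies. At each site that receives seeds, one is chosen uniformly, and it becomes an adult with probability $q$. It inherits its parent's type, except that with probability $\mu$ it receives a new type, uniform on $[0,1]$.

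Assume that $p$ is invariant under permutations and sign changes of the coordinates, that $p(0),p(e_1)>0$, and that one of the following holds:

* **(S)** $p$ has finite support. In this case put $\alpha=2$.
* **(L)** $p(y)\sim A|y|^{-d-\alpha}$ as $|y|\to\infty$, with $A>0$ and $0<\alpha<2$.

We study the equilibrium reached from full occupancy. **The only further assumption is that its density $\theta$ is positive.** The case (S) with $d=2$ is called *planar*. All other cases have $d>\alpha$ and are called *transient*.

### Results

Let $F_\mu(x)$ be the probability that $0$ and $x$ have the same type, given that both are occupied. By Lemma 4, a lineage rescales to the Lévy process with exponent $\psi(\xi)=\kappa|\xi|^\alpha$, for some $\kappa>0$. Write $\mathcal D$ for its generator and $g_t$ for its density. Under (S) put $\sigma^2=2\kappa$. All limits are as $\mu\to0$.

**Theorem A (Malécot's formula).** In the planar case there is $\mathcal N\in\mathbb R$ such that, uniformly in $x\neq0$,

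$$F_\mu(x)=\frac{K_0(\sqrt{2\mu}\,|x|/\sigma)+O(1/|x|)}{\mathcal N+\log(\sigma/\sqrt{2\mu})}+O\Big(\mu\log\frac1\mu\Big).$$

**Theorem B (short and long range, all $d\ge2$).** Put $H_\mu(x)=\int_0^\infty e^{-2\mu t}g_{2t}(x)\,dt$. Then

$$\sum_{x\ne0}\Big|F_\mu(x)-\frac{H_\mu(x)}{D_\mu}\Big|=o\Big(\sum_{x\neq0}\frac{H_\mu(x)}{D_\mu}\Big).$$

In the transient case $D_\mu=D\in(0,\infty)$ is a constant, the effective density. In the planar case $D_\mu=\log(1/\mu)/(4\pi\sigma^2)$.

Put $L=\mu^{-1/\alpha}$ and $M=\theta/(2\mu D_\mu)$. Let $\mathcal F$ be the set of occupied sites with the same type as the origin, with $\mathcal F=\emptyset$ if the origin is vacant. Let $\mathbb N_0$ be the canonical measure, from $0$, of the superprocess $\mathcal X$ with log-Laplace equation $\partial_tv=\mathcal Dv-v-v^2$.

**Theorem C (allelic families).** Given that the origin is occupied, $M^{-1}\sum_{x\in\mathcal F}\delta_{x/L}$ converges in law to the finite random measure $\mathcal Y$ defined by

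$$\mathbb E f(\mathcal Y)=\int_0^\infty\mathbb N_0\Big[\int f\big(\mathcal X_t(x+\cdot)\big)\,\mathcal X_t(dx)\Big]dt .$$

All moment measures converge as well. In particular, $|\mathcal F|/M$ is asymptotically exponential with mean one.

The moment statement gives the probability of identity for every sample size. The exponential limit is Fisher's log-series: the number of alleles per site with between $aM$ and $bM$ carriers is asymptotic to $(\theta/M)\int_a^b z^{-1}e^{-z}dz$.

Next, let $\Phi\in C_c(\mathbb R^d\times[0,1])$ satisfy $\int_0^1\Phi(x,k)\,dk=0$ for all $x$, and put

$$\zeta^\mu_t(\Phi)=(\theta ML^d)^{-1/2}\sum_{x\text{ occupied in generation }\lfloor t/\mu\rfloor}\Phi\big(x/L,\operatorname{type}(x)\big).$$

**Theorem D (fluctuations).** The finite-dimensional distributions of $\zeta^\mu$ converge to those of the centred Gaussian field with

$$\mathbb E\,\zeta_t(\Phi)\zeta_{t'}(\Phi')=\int_{|t-t'|}^\infty e^{-r}\iiint\Phi(x,k)\,g_r(x-y)\,\Phi'(y,k)\,dk\,dx\,dy\,dr .$$

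The limit is the stationary solution of $d\zeta=(\mathcal D-1)\zeta\,dt+\sqrt2\,dW$, the equation of [FW] with local coalescence.

**Scope.** The effective constants are not given in closed form. I do not treat continuous space, the non-monotone model of [BDS], or the large reproduction events that cause non-local coalescence in [FW].

**Method.** The regeneration times come from [Ku, Ne, BCDG], and Proposition 1 uses a known block argument. The main new steps are a tree bound in the spirit of [AN] that has the correct order even in the plane (Section 3), a Fredholm equation that produces $\mathcal N$ (Section 5), and a recursion for larger samples (Section 6).

Constants $c,C$ may change from line to line and never depend on $\mu$. The notation $O(n^{-\infty})$ means $O(n^{-r})$ for every $r$. The symbol $\sum'$ denotes a sum over tuples modulo simultaneous spatial translation.

## 2. Searching for ancestors

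A *site* is now a pair $(x,n)$, whose *level* $n$ counts generations backwards. We identify $x$ with $(x,0)$. All the following choices are independent. Each site is open with probability $q$. The arrow from $(x,n)$ to $(x+y,n+1)$ is present with probability $p(y)$ and has a uniform rank in $[0,1]$.

The *list* of an open site consists of the heads of its present arrows, ordered by rank. Closed sites have empty lists. The *cluster* of a site is the set of sites reachable from it by following lists. A site is *alive* if its cluster is infinite, and *dead* otherwise. The parent of an alive site is the first alive site in its list. This constructs the equilibrium population and its genealogy.

Independently, mark each site with probability $\mu$ and give it a uniform label. The type of an alive site is the label of the first marked site on its lineage. Put $s=(1-\mu)^2$. Two lineages from level $0$ that merge at level $T_c$ have the same type with probability $s^{T_c}$.

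**Proposition 1.** The probability that the cluster of the origin is finite and reaches level $k$ is at most $Ce^{-ck}$. The probability that it is finite with at least $k$ sites is $O(k^{-\infty})$.

The proof is in the appendix.

### Regeneration

The *search* from $v$ is depth-first search. It starts with $v$ on a stack. It visits and pushes the first unvisited site in the list of the top site, and it pops the top site if there is no such site. A visited site is eventually popped exactly when it is dead. So if $v$ is alive, the sites that stay on the stack form its lineage.

Let $E^v$ be the set of visited sites. The first site visited at level $n$ is the *pioneer* of that level. Let $E^v_n$ be the search stopped on visiting this pioneer, or on ending. Its *record* consists of the visited sites and the lists read. These lists all lie below level $n$. Two searches *meet* if they visit a common site.

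A search reads lists only at sites it visits. This gives the following principle.

> **(I)** Given some stopped searches, a further search evolves as in an independent environment until it first meets them. In particular, if a tuple of records splits into mutually disjoint groups, its probability is unchanged when each group is given an independent environment.

A pioneer is alive exactly when $v$ is alive and the search visits no other site at that level. Such a level is a *regeneration level*.

For searches from $v_1,\dots,v_k$ at levels at most $t$, let $R_t$ be the first common regeneration level that is at least $t$. Call a tuple $b$ of records reaching level $n$ *$t$-admissible* if $n$ is the first level $\ge t$ at which each record has exactly one site. The records at level $R_t$ are $t$-admissible, and for such $b$,

$$\{R_t=n,\ \text{records}=b\}=\{\text{records}=b\}\cap\{\text{the endpoints of }b\text{ are alive}\}.\tag2$$

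The two events on the right are independent, since they depend on levels $<n$ and $\ge n$ respectively. On their intersection, the stacks are the lineages up to level $n$, and the searches restart from the endpoints. Identity (2) and the next lemma also hold when groups of searches use independent environments.

**Lemma 2.** $\mathbb P(v_1,\dots,v_k\text{ alive},\ R_t>t+r)\le C_ke^{-c_kr}$.

*Proof.* Put $t_0=t$. Given the lists below level $t_i$, the pioneers at that level, if they exist, are all alive with probability at least $\theta^k$, by Harris's inequality. Let $t_{i+1}$ be the first level that the cluster of one of them fails to reach. This is a stopping time. By Proposition 1, for small $c$,

$$\mathbb E\big[e^{c(t_{i+1}-t_i)};\,t_{i+1}<\infty\mid\text{lists below }t_i\big]\le1-\theta^k/2 .$$

If all the $v_j$ are alive, then $R_t$ is at most the last finite $t_i$. Summing over $i$ bounds an exponential moment of $R_t-t$. ∎

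By (2), given that the origin is alive, its regeneration levels cut its search into i.i.d. blocks. Let $W$ be the number of sites in the first block, or in the whole search if the origin is dead.

**Lemma 3.**

(a) $\mathbb P(W\ge k)=O(k^{-\infty})$.

(b) The number of sites of $E^0$ at level $j$ has all moments bounded uniformly in $j$.

(c) For each $r$ there is $B$ such that $E^0_n$ has radius at most $n^B$ with probability $1-O(n^{-r})$.

*Proof.* (a) The dead case is Proposition 1, so suppose the origin is alive. The lists read by the search are i.i.d. up to translation. Outside an event of probability $O(k^{1-B\alpha})$, the first $k$ lists therefore have at most $k^{1/4}$ arrows each, all of length at most $k^B$.

Outside a further event of probability $O(k^{-\infty})$, we have $R_1\le k^{1/4}$, and every finite cluster rooted within distance $k^{B+1}$ and below level $k+1$ has at most $k^{1/4}$ sites. Each site of the first block lies on the lineage, or in the cluster of a dead site listed by a lineage site. So $W\ge k$ would force $k\le k^{1/4}(1+k^{1/2})$, which is false for large $k$. As $B$ is arbitrary, (a) follows.

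(b) Decompose according to the start of the block containing level $j$. The $r$th moment is at most $C\,\mathbb EW^{r+1}$.

(c) By (b), $\mathbb P(|E_n^0|>n^2)=O(n^{-\infty})$. Now bound the longest arrow in the first $n^2$ lists. ∎

### One lineage

**Lemma 4.** Given that the origin is alive, its lineage, observed at regeneration levels and rescaled by $n$ in time and $n^{1/\alpha}$ in space, converges to the Lévy process with exponent $\kappa|\xi|^\alpha$, for some $\kappa>0$.

*Proof.* Let $Y$ be the displacement over the first block. By the functional limit theorem for i.i.d. sums, it suffices to show that $1-\mathbb Ee^{i\xi\cdot Y}\sim c|\xi|^\alpha$ with $c>0$. Under (S), this follows from Lemma 2 and lattice symmetry.

Assume (L). Let $m(y)$ be the expected number of lineage steps equal to $y$ in the first block. Give a site $v$ an extra uniform rank. Let $B_v$ be the event that $v$ is open and the search, scanning the list of $v$, passes this rank while no pioneer of level $\ge1$ is on the stack.

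An arrow inserted at this rank is a lineage step of the first block exactly when $B_v$ occurs and its head is alive. Hence

$$m(y)=\theta^{-1}p(y)\sum_v\mathbb P\big(B_v,\ v+(y,1)\text{ alive}\mid\text{the arrow from }v\text{ to }v+(y,1)\text{ is absent}\big).$$

By mixing of the product measure, each term tends to $\theta\,\mathbb P(B_v)$ as $|y|\to\infty$. For large $y$ it is at most $2\mathbb P(B_v)$, and $0<\sum_v\mathbb P(B_v)\le\mathbb EW$. So $m(y)\sim cp(y)$ with $c>0$.

Put $r=1/|\xi|$, call an arrow *long* if $|y|>r^{3/4}$, and fix a small $\eta>0$. Discard the event that $W>r^\eta$ or that the first $r^\eta$ lists contain two long arrows. The expectation of $W$ on this event is $O(r^{3\eta-3\alpha/2})=o(r^{-\alpha})$.

Otherwise there is at most one long step, and the sum of the short steps has second moment $O(r^{2\eta+3(2-\alpha)/4})=o(r^{2-\alpha})$. The triangle inequality in $L^2$ gives

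$$\mathbb E|e^{i\xi\cdot Y}-1|^2=\sum_{y\text{ long}}m(y)|e^{i\xi\cdot y}-1|^2+o(|\xi|^\alpha)\sim c|\xi|^\alpha.$$

Since $Y$ is symmetric, the claim follows. ∎

### Two independent lineages

Let $\mathbb P^\circ$ be the law of two searches from the origin in independent environments, both conditioned to be alive. Put $T=R_1$ and $\tau=\mathbb E^\circ T$, and let $\Delta$ be the difference of the two positions at level $T$. Define the symmetric kernels

$$P_s(y)=\mathbb E^\circ[s^T;\Delta=y],\qquad P=P_1,\qquad G_s=\sum_{k\ge0}P_s^{*k}.$$

The blocks between the common regeneration levels $T_k$ are i.i.d., so Lemma 4 gives $1-\hat P(\xi)\sim2\tau\psi(\xi)$. Blocks of duration one show that $P(0),P(\pm e_i)>0$. The local limit theorem and Scheffé's lemma then give

$$\sup_x|P^{*k}(x)-g_{2\tau k}(x)|=o(k^{-d/\alpha}),\qquad\sum_x|P^{*k}(x)-g_{2\tau k}(x)|\to0.\tag3$$

By the law of large numbers and dominated convergence, $\sum_k\mathbb E^\circ|s^{T_k}-e^{-2\mu\tau k}|=o(1/\mu)$. Also, a fixed translation changes $g_t$ by $o(1)$ in $\ell^1$ as $t\to\infty$. A Riemann sum in $k$ now shows that, whenever $\rho_\mu\to\rho$ in $\ell^1$,

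$$\sum_{x\ne0}\Big|G_s*\rho_\mu(x)-\tau^{-1}H_\mu(x)\sum_y\rho(y)\Big|=o(1/\mu).\tag4$$

Note that $\sum_{x\ne0}H_\mu(x)\sim1/(2\mu)$.

## 3. Intersection bounds

Put $m_n=n/\log(n+2)$ in the planar case, and $m_n=n$ otherwise.

**Lemma 5.** Let $E,E'$ be independent searches started at levels in $[0,n]$. Let $\mathcal S_n$ count the $x\in\mathbb Z^d$ for which $E+x$ meets $E'$ at a level at most $n$. Then $\|\mathcal S_n\|_r\le C_rm_n$ for all $r$.

*Proof.* By Lemma 3(b), each level contributes a variable with bounded moments. This settles the transient case.

Consider the planar case. If either search is dead, the contribution has bounded moments by Proposition 1. By Lemma 2, so does the contribution from before the first common regeneration level.

Outside an event of probability $O(n^{-\infty})$, the next $n+1$ common blocks each last at most $n^{1/20}$. The remaining values of $x$ then lie within distance $\varrho=Cn^{1/20}$ of an $n$-step walk with kernel $P$.

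Cut this walk into $j=\lceil\sqrt n\rceil$ pieces of $j$ steps. The volumes of their $\varrho$-neighbourhoods are i.i.d. and at most $Cn^{3/5}$. By (3), a walk within distance $\varrho$ of $x$ makes at least $c\log n$ expected visits to $x$ in its next $j$ steps. Summing over $x$ shows that each volume has mean at most $Cj/\log n$. By Hoeffding's inequality, their sum has $L^r$ norm at most $Cn/\log n+C_r\sqrt j\,n^{3/5}\le C_rm_n$. ∎

**Lemma 6 (tree bound).** For any levels $t_1,\dots,t_k\in[0,n]$,

$${\sum_{x_1,\dots,x_k}}'\ \mathbb P\big(\text{the intersection graph of the }E_n^{(x_i,t_i)}\text{ is connected}\big)\le C_km_n^{k-1}.$$

Let $Z_n$ count the alive sites at level $0$ whose lineage merges with that of the origin by level $n$, with $Z_n=0$ if the origin is dead. Then $\|Z_n\|_r\le C_rm_n$ for all $r$.

*Proof.* Given the $i$th stopped search, consider the probability that an independent stopped search from $(y,t_l)$ meets it. Let $\mathrm{Cap}_i$ be the sum of these probabilities over $y$ and $l$. Lemma 5 and Jensen's inequality give $\|\mathrm{Cap}_i\|_r\le Cm_n$.

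For $i\in J\subset\{1,\dots,k\}$, put

$$c(J,i,r)={\sum_{(x_j)_{j\in J}}}'\ \mathbb E\big[\mathrm{Cap}_i^r;\ J\text{ is connected}\big].$$

A connected graph with at least two vertices has a vertex $l\ne i$ whose removal leaves it connected. Condition on the other searches and sum over $x_l$. By (I), this produces a factor of at most $\sum_{j\in J\setminus l}\mathrm{Cap}_j$. Since $\mathrm{Cap}_i^r\mathrm{Cap}_j\le\mathrm{Cap}_i^{r+1}+\mathrm{Cap}_j^{r+1}$,

$$c(J,i,r)\le C\sum_{l\in J\setminus i}\ \sum_{j\in J\setminus l}c(J\setminus l,j,r+1).$$

Iterating from $r=0$ proves the first claim.

Let $N_n$ count the connected $k$-tuples at level $0$ with $x_1=0$. The first claim for $2k-1$ searches gives $\|N_n\|_2\le Cm_n^{k-1}$.

Consider a tuple counted by $Z_n^{k-1}$. Each member has a first regeneration level that is at least $n$. Suppose the largest of these lies in $[2^jn,2^{j+1}n)$. Then the searches stopped at $2^{j+1}n$ contain the lineages up to level $n$, so they are connected. Translate the member attaining the maximum to the origin. Cauchy–Schwarz and Lemma 2 give

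$$\mathbb EZ_n^{k-1}\le C\sum_{j\ge0}m_{2^{j+1}n}^{k-1}\,e^{-c(2^j-1)n}\le Cm_n^{k-1}.\qquad∎$$

Now run searches from $0$ and $x$, and put $T=R_1$. Consider the event that both are alive and $E^0_T$ meets $E^x_T$. Let $\epsilon(x)$ be its probability in a common environment plus its probability in independent environments.

**Lemma 7.** $\sum_x\epsilon(x)<\infty$.

*Proof.* Consider the contribution of $n\le T<2n$. The sum over $|x|\le2n^B$ is exponentially small by Lemma 2. For larger $x$, use the probability that $E_{2n}^0$ meets $E^x_{2n}$. By (I), this is the same in both settings. Its sum over $|x|>2n^B$ is at most

$$\mathbb E[\mathcal S_{2n};\ \text{one of the stopped searches has radius}>n^B].$$

For large $B$ this is $O(1/n)$, by Lemmas 3(c) and 5. Sum over dyadic $n$. ∎

## 4. Theorem B in the transient case

Let $\pi(x)$ be the probability that $0$ and $x$ are alive. Then $\pi\ge\theta^2$, and $\pi(x)\to\theta^2$ as $|x|\to\infty$. Put $u=\pi F_\mu$.

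Let $b$ range over the $1$-admissible pairs of records from $0$ and $x$. Each has a duration $T$, an endpoint difference $\Delta$, and a level $T_c$ at which the stacks merge, with $T_c=\infty$ if they do not. By (2),

$$u(x)=\sum_b\mathbb P(b)\,s^{T\wedge T_c}u(\Delta),\qquad P_s*u(x)=\sum_b\mathbb P^{\rm ind}(b)\,s^Tu(\Delta).\tag5$$

Here $\mathbb P^{\rm ind}$ refers to independent environments, without conditioning.

By (I), the terms in (5) with disjoint records agree. So $\rho_\mu=u-P_s*u$ satisfies $|\rho_\mu|\le C\epsilon$, and $u=G_s*\rho_\mu$. As $\mu\downarrow0$, the function $u$ increases to a limit. Hence $\rho_\mu$ converges pointwise to some $\rho_0$, and by Lemma 7 it converges in $\ell^1$.

Theorem B now follows from (4), with $D=\tau\theta^2/\sum\rho_0$, provided that $\sum\rho_0>0$. For this it suffices to prove $\sum_xu(x)\ge c/\mu$.

Define

$$K(x,y)=\sum_b\mathbb P(b)s^T\mathbf 1_{\{\Delta=y\}},\qquad U(x,y)=K(x,y)-P_s(y-x).$$

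Then $\sum_y|U(x,y)|\le C\epsilon(x)$. Since $d>\alpha$, (3) gives $G_s\le C$. So there is a finite ball $B$, independent of $\mu$, for which $\nu\mapsto\mathbf 1_{B^c}U(G_s*\nu)$ has norm at most $1/3$ on $\ell^1$.

Solve $\nu=\delta_0+\mathbf 1_{B^c}U(G_s*\nu)$ by a Neumann series, and put $w=G_s*\nu$. Then $\sum\nu\ge1/2$, so $\sum w\ge c/\mu$. Also $|w|\le C$, and $w=Kw$ outside $B$.

By (5), $u\ge Ku$. Any two lineages can merge with positive probability, so $u\ge c$ on $B$ for $\mu\le1/2$. Thus, for large $C'$, the bounded function $(w-C'u)/\pi$ is nonpositive on $B$. Outside $B$ it is subharmonic for the kernel $K(x,y)\pi(y)/\pi(x)$, whose row sums are at most $s<1$. It is therefore nonpositive everywhere, and $\sum u\ge c/\mu$. ∎

## 5. The planar case

Put $\ell=\log(1/\mu)$, $c_0=(2\pi\tau\sigma^2)^{-1}$ and $\langle x\rangle=1+|x|$.

### Step 1: the free Green function

Both $T$ and $\Delta$ have exponential tails. Hence, on $[-\pi,\pi]^2$,

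$$1-\hat P_s(\xi)=2\mu\tau+1-\hat P(\xi)+O(\mu^2+\mu|\xi|^2)\asymp\mu+|\xi|^2.$$

Fourier inversion gives $G_s(x)=\int_0^\infty e^{-2\mu\tau t}\mathsf p_t(x)\,dt+O(\mu\ell)$, where $\mathsf p_t$ is the kernel of the rate-one walk with steps $P$.

By symmetry, the local limit theorem gives $|\mathsf p_t-g_{2\tau t}|\le Ct^{-2}$ for $t\ge1$. For $t\le|x|$, both kernels are at most $C(t+t^2)|x|^{-4}$. Splitting the integral at $t=|x|$ gives, for $x\neq0$,

$$G_s(x)=c_0K_0(\sqrt{2\mu}|x|/\sigma)+O(1/|x|+\mu\ell).\tag6$$

The same local estimate gives, for a constant $c_1$,

$$G_s(0)=c_0\log(\sigma/\sqrt{2\mu})+c_1+O(\mu\ell).\tag7$$

Let $a$ be the potential kernel of $P$ [Sp, §12]. It satisfies $(P-I)a=\delta_0$. As $|x|\to\infty$, we have $a(x)\to\infty$ and $a(x+y)-a(x)\to0$. In particular, $|a(x+y)-a(x)|\le C|y|$. With $a_s=G_s(0)-G_s$, Fourier inversion gives

$$|a_s(x)-a(x)|\le C\int_{[-\pi,\pi]^2}\frac{\mu\,|x|^2}{\mu+|\xi|^2}\,d\xi\le C\mu\ell|x|^2.\tag8$$

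### Step 2: an equation for the interaction

Let $\mathcal B$ be the space of functions with finite norm $\|\nu\|=\sum\langle y\rangle^2|\nu(y)|$. Put

$$A\nu(x)=\sum_y\nu(y)\big(a(x-y)-a(y)\big),$$

and define $A_s$ in the same way from $a_s$.

Let $Q(x,\cdot)$ be the law of $\Delta$ for searches from $0$ and $x$ in a common environment, given that both are alive. Blocks of duration one show that $Q(x,x\pm e_i)>0$ for $x\neq0$. Put

$$V(x,y)=\mathbf 1_{\{x\ne0\}}\big(Q(x,y)-P(y-x)\big).$$

Finite range and Proposition 1 give $\pi(x)=\theta^2+O(e^{-c|x|})$. A pair $b$ with $T\le c|x|$ is disjoint, so its conditional probability is

$$\mathbb P^{\rm ind}(b)\,\pi(\Delta)/\pi(x)=\mathbb P^{\rm ind}(b)\big(1+O(e^{-c|x|})\big).$$

Lemma 2 controls longer blocks. Hence $\sum_y|V(x,y)|\langle y\rangle^2\le Ce^{-c|x|}$. It follows that $|VA\nu(x)|\le Ce^{-c|x|}\|\nu\|$, so $VA$ is compact on $\mathcal B$.

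Write $F=F_\mu$, and in this section put $\rho=F-P_s*F$. Then $F=G_s*\rho$. Since $F(0)=1$, we also have $1-F=A_s\rho$. The same comparison of blocks, together with (5) and $1-s^T\le2\mu T$, gives

$$\rho(x)=VF(x)+O(\mu e^{-c|x|})\qquad(x\ne0).$$

The rows of $V$ sum to zero, so $VF=-VA_s\rho$. By (8),

$$(I+VA)\rho=\rho(0)\delta_0+e,\qquad\|e\|\le C\mu(1+\ell\|\rho\|).\tag9$$

### Step 3: inversion

**Lemma 8.** The operator $I+VA$ is invertible on $\mathcal B$, and $\nu_0=(I+VA)^{-1}\delta_0$ has nonzero sum.

*Proof.* For $\nu\in\mathcal B$, the function $\varphi=A\nu$ satisfies $\varphi(0)=0$ and $(P-I)\varphi=\nu$. Away from $0$ it satisfies $(Q-I)\varphi=(I+VA)\nu$. At infinity,

$$\varphi(x)=a(x)\sum\nu-\sum a\nu+o(1),$$

so $\varphi$ has a limit in $[-\infty,\infty]$.

Suppose $(I+VA)\nu=0$. Changing sign if necessary, assume this limit is nonnegative. The $Q$-chain can reach $0$ from every point, so the minimum principle gives $\varphi\ge0$.

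The equation at $0$ says $\nu(0)=0$, that is, $P\varphi(0)=0$. Hence $\varphi(e_1)=0$, and harmonicity gives $\varphi(je_1)=0$ for all $j\ge1$. The limit is therefore zero. The maximum principle gives $\varphi=0$, so $\nu=0$. By the Fredholm alternative, $I+VA$ is invertible.

Next we show that the $Q$-chain hits $0$ almost surely. Choose a ball $B$ around $0$ with $\|\mathbf 1_{B^c}VA\|\le1/3$. Then $\nu_B=(I+\mathbf 1_{B^c}VA)^{-1}\delta_0$ has sum at least $1/2$. So $A\nu_B$ tends to $+\infty$ and is $Q$-harmonic outside $B$. By martingale convergence, the chain reaches $B$ almost surely from every point. From $B$ it has a uniformly positive chance of hitting $0$, so it hits $0$ almost surely.

If $\sum\nu_0=0$, then $A\nu_0$ is bounded, vanishes at $0$, and is $Q$-harmonic elsewhere. It must then vanish identically, which contradicts $\nu_0\ne0$. ∎

### Step 4: proof of Theorem A, and of Theorem B in the plane

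Put $\nu=\nu_0/\sum\nu_0$. This function decays exponentially. By (9),

$$\rho=\beta\nu+e',\qquad\|e'\|\le C\mu(1+\ell|\beta|),$$

for a scalar $\beta=\beta_\mu$. By (7) and (8),

$$G_s*\nu(0)=c_0\big(\mathcal N+\log(\sigma/\sqrt{2\mu})\big)+O(\mu\ell),\qquad\mathcal N:=\frac{c_1-\sum a\nu}{c_0}.\tag{10}$$

Since $G_s\le C\ell$, the identity $1=G_s*\rho(0)$ forces $|\beta|\le C/\ell$. Thus $\|e'\|=O(\mu)$, and

$$F(x)=\frac{G_s*\nu(x)}{G_s*\nu(0)}+O(\mu\ell).\tag{11}$$

Estimate (6) also holds for $G_s*\nu(x)=\sum_y\nu(y)G_s(x-y)$. For $|y|\le|x|/2$, this follows from $|K_0'(r)|\le1/r$. For larger $y$, use $|G_s(x-y)-G_s(x)|\le C\langle y\rangle^2$ and the decay of $\nu$. Theorem A now follows from (10) and (11).

Finally, $\rho/\beta\to\nu$ in $\ell^1$, and $\beta\sim4\pi\tau\sigma^2/\ell$. So (4) gives Theorem B. ∎

## 6. Proof of Theorem C

Put $n=1/\mu$ and $Z=|\mathcal F|$. We have $M\asymp m_n$ and $M=o(L^d)$. Theorem B gives $\mathbb EZ=\sum u\sim\theta M$.

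Call a tuple *identical* if its members are alive and have the same type. Let $u_k(x_1,\dots,x_k)$ be the probability of this event. For $\xi_1+\dots+\xi_k=0$, put

$$w_k(\xi)=\frac1{\theta M^{k-1}}{\sum_x}'u_k(x)\,e^{i\sum_j\xi_j\cdot x_j/L},\qquad\lambda(\xi)=\sum_j\big(1+\psi(\xi_j)\big).$$

Let $\xi^{ij}$ be obtained from $\xi$ by replacing $\xi_i$ and $\xi_j$ with their sum. We show that each $w_k$ converges, and that the limits satisfy

$$w_1=1,\qquad\lambda(\xi)w_k(\xi)=2\sum_{i<j}w_{k-1}(\xi^{ij})\quad(k\ge2).\tag{12}$$

For $k=2$ this follows from Theorem B. Below, fix $\varepsilon\in(0,1)$ and let $h$ be an integer with $h\sim\varepsilon n$.

### Step 1: moments and negligible tuples

The first mark on the lineage of the origin occurs at a geometric level $J$, independent of the lists, and $Z\le Z_{J+1}$. For small $\mu$, Lemma 6 therefore gives

$$\|Z\|_r\le C_rM,\qquad\|Z_h\|_r\le C_r\varepsilon M.\tag{13}$$

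In particular, $w_k$ is bounded. The Laplace–Stieltjes transform $\int s^t\,d\mathbb EZ_t=\sum u$ is regularly varying in $\mu$ with index $-1$. Karamata's Tauberian theorem gives

$$\mathbb EZ_h\sim2\varepsilon\theta M.\tag{14}$$

The *mass* of a translation-invariant property of $k$-tuples is

$${\sum_x}'\,\mathbb P(x\text{ is identical and has the property}).$$

Call the property *negligible* if its mass is $o(M^{k-1})$. For any random $\mathcal F'\subset\mathcal F$,

$$\mathbb E\big[|\mathcal F'|Z^{k-2}\big]\le(\mathbb E|\mathcal F'|)^{1/2}(\mathbb EZ^{2k-3})^{1/2}.\tag{15}$$

So if a property of pairs is negligible, then containing such a pair is negligible for every $k$. The following properties are therefore negligible:

1. Two members are more than $nL$ apart.
2. The difference of two members lies in a prescribed set of size at most $C\sqrt{ML^d}$. This is uniform in the set.
3. $R_h>h+\sqrt n$.

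The first two follow from Theorem B, because $\sqrt{ML^d}=o(L^d)$. The third follows from the first and Lemma 2, since only polynomially many tuples remain.

### Step 2: at most one merger by level $h$

Let $\mathcal P_0$ be the partition of $\{1,\dots,k\}$ into singletons. Let $\mathcal P_{ij}$ be the partition whose only other kind of group is the single pair $\{i,j\}$. Write $R=R_h$.

A tuple *follows* $\mathcal P$ if lineages in the same group merge by level $h$, and searches in different groups do not meet by level $R$. We claim that such tuples contribute to $w_k(\xi)$

$$e^{-\varepsilon\lambda(\xi)}w_k(\xi)+o(1)\quad\text{for }\mathcal P_0,\ k\ge2,\tag{16}$$

$$2\varepsilon\,w_{k-1}(\xi^{ij})+o(\varepsilon)\quad\text{for }\mathcal P_{ij},\ k\ge3.\tag{17}$$

The error $o(\varepsilon)$ refers to letting $\mu\to0$ and then $\varepsilon\to0$.

Suppose $\mathcal P$ has $m\ge2$ groups. Describe the records at level $R$ by their endpoints $z_1,\dots,z_m$ and their *shape* $b$. The shape is obtained by translating each group so that its endpoint has position $0$. Let $\Gamma(b)$ be its probability when the groups have independent environments.

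Let $|b|$ count the lineage sites below level $R$, and let $y_1,\dots,y_k$ be the starting points in $b$. Put

$$\omega(b)=(1-\mu)^{|b|}e^{i\sum_j\xi_j\cdot y_j/L}.$$

Write $\xi^g$ for the sum of the $\xi_j$ in group $g$. By (2) and (I), the contribution equals

$$\frac1{\theta M^{k-1}}\sum_b\Gamma(b)\,\omega(b)\ {\sum_z}'u_m(z)\,e^{i\sum_g\xi^g\cdot z_g/L}\,\mathbf 1\{\text{the groups placed at }z\text{ are disjoint}\}.\tag{18}$$

For $\mathcal P_0$, identity (2) shows that $\Gamma$ is the law of $k$ independent searches conditioned to be alive.

For $\mathcal P_{ij}$, the measure $\Gamma$ also sums over all partners that merge with search $i$ by level $h$. Its total mass is $\mathbb EZ_h/\theta\sim2\varepsilon M$. By Cauchy–Schwarz and (13), an event $B$ that does not involve the choice of partner satisfies

$$\Gamma(B)\le C\varepsilon M\,\mathbb P(B)^{1/2}.\tag{19}$$

The same holds with $i$ and $j$ exchanged. Pairs that merge by level $h$ are identical with probability at least $s^h\ge c$. So, as in Step 1, shapes with $R>2h$ carry a vanishing fraction of $\Gamma$.

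We now remove the indicator in (18). When $R\le2h$, the number of forbidden values of $z_g-z_{g'}$ is at most a sum of two variables of the form $\mathcal S_{2h}$. Each has mean $O(M)$ by Lemma 5. By Markov's inequality and (19), each is at most $\sqrt{ML^d}$ outside a vanishing fraction of $\Gamma$. Property 2 of Step 1, applied to $u_m$, shows that removing the indicator changes (18) by $o(1)$.

The two sums then factor. For $\mathcal P_0$, Lemma 4 gives $\sum\Gamma\omega\to e^{-\varepsilon\lambda(\xi)}$, which proves (16).

For $\mathcal P_{ij}$, we have $\mu|b|=O(\varepsilon)$ when $R\le2h$. Also, $|y_l|/L$ is bounded by the largest rescaled displacement of lineage $l$ at a regeneration level up to $2h$. By Lemma 4, this tends to zero in probability as $\mu\to0$ and then $\varepsilon\to0$. So (19) gives $\sum\Gamma\omega=(2\varepsilon+o(\varepsilon))M$, which proves (17).

### Step 3: pairs that meet early and merge late

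The total mass of pairs is $\theta M(1+o(1))$. By (14), pairs with $T_c\le h$ have mass

$$\int_{[0,h]}s^t\,d\mathbb EZ_t=\theta M\big(1-e^{-2\varepsilon}+o(1)\big).$$

By (16) with $\xi=0$, pairs that follow $\mathcal P_0$ have mass $\theta M(e^{-2\varepsilon}+o(1))$. These two classes are disjoint. By subtraction, it is negligible that the two searches meet by level $h$ while $T_c>h$.

Apply this with $h'=h+\lceil\sqrt n\rceil$ in place of $h$. By (14), the property $h<T_c\le h'$ is also negligible. Hence it is negligible that the searches meet by level $h'$ while $T_c>h$.

### Step 4: the recursion

Let $k\ge3$. By (15), we may discard tuples that contain a pair of the kind just described. We may also discard tuples with $R>h'$. Every remaining tuple follows $\mathcal P_0$ or some $\mathcal P_{ij}$, unless two distinct pairs merge by level $h$.

That last property has mass at most

$$C\,\mathbb E[Z_h^2Z^{k-3}]\le C\varepsilon^2M^{k-1}.$$

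This is immediate for overlapping pairs. For disjoint pairs, use $2Z_h(x)Z_h(y)\le Z_h(x)^2+Z_h(y)^2$ and translation invariance, where $Z_h(x)$ is $Z_h$ seen from $x$.

Adding (16) and (17) gives

$$(1-e^{-\varepsilon\lambda(\xi)})\,w_k(\xi)=2\varepsilon\sum_{i<j}w_{k-1}(\xi^{ij})+o(\varepsilon).$$

Convergence and (12) follow by induction on $k$.

### Step 5: the limit

Put $\phi_k(t,\xi)=\mathbb N_0\prod_j\hat{\mathcal X}_t(\xi_j)$. The standard moment equations for the superprocess are $\phi_1=e^{-t(1+\psi)}$ and, for $k\ge2$,

$$\partial_t\phi_k=-\lambda(\xi)\phi_k+2\sum_{i<j}\phi_{k-1}(t,\xi^{ij}),\qquad\phi_k(0,\xi)=0 .$$

Hence $\int_0^\infty\phi_k\,dt=\mathbb E\prod_{j\ge2}\hat{\mathcal Y}(\xi_j)$ solves (12). The quantity $w_k$ is the same moment for the rescaled family. So all moment measures converge, which also gives tightness.

At $\xi=0$, (12) gives $\mathbb E\,\mathcal Y(\mathbb R^d)^{k-1}=(k-1)!$. The total mass is therefore exponential, and the moments determine the law of $\mathcal Y$. ∎

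## 7. Proof of Theorem D

**Covariance.** Again put $n=1/\mu$. Let $t\sim rn$ with $r>0$, and let $u^t(x)$ be the probability that $(x,0)$ and $(0,t)$ are identical. We only need $|x|\le CL$. By Lemma 2, we may assume $R=R_t\le t+\sqrt n$.

The two searches stopped at $t+\sqrt n$ share $O(\sqrt n)$ levels. By (I) and Lemma 3(b), their meeting probabilities sum over $x$ to $O(\sqrt n)=o(M)$. So (2) gives, with an error whose sum over $|x|\le CL$ is $o(M)$,

$$u^t(x)\approx\mathbb E\big[(1-\mu)^{2R-t}\,u(x+X_R-X'_R)\big].$$

Here $X$ and $X'$ are the displacements of independent alive lineages started at levels $0$ and $t$. Lemma 4 and Theorem B imply the vague convergence

$$\frac1{\theta M}\sum_xu^t(x)\,\delta_{x/L}\ \longrightarrow\ \Big(\int_r^\infty e^{-v}g_v(x)\,dv\Big)dx.\tag{20}$$

For $t=0$, this follows directly from Theorem B.

**Gaussian limit.** Fix a linear combination $\sum_i\zeta^\mu_{t_i}(\Phi_i)$, and shift time so that its levels lie in $[0,Cn]$. Condition on all lists and marks. The combination is then a sum of independent centred variables, one for each allele.

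By (13), the sum of their conditional fourth moments has expectation at most

$$C(ML^d)^{-2}L^d\,\mathbb EZ^3=O(M/L^d)\to0.$$

The conditional variance is

$$(\theta ML^d)^{-1}\sum_{v,v'}c(v,v')\,\mathbf 1\{v,v'\text{ are identical}\},$$

where $c(v,v')$ is the integral over types of the product of the two test functions. By (20), its mean tends to the asserted variance. By Lyapunov's theorem, it remains to show that the conditional variance concentrates. Treating positive and negative parts separately, we may assume $c\ge0$.

First discard pairs that merge after level $Kn$. Since $1-\mu\le(1-\mu/2)^2$, comparison with (20) at mutation rate $\mu/2$ shows that they contribute $O(e^{-K/2})$ in mean.

Next replace the remaining indicator by $I(v,v')$, the indicator of the following event: both searches reach level $2Kn$, and their stacks at that moment merge by level $Kn$ with no earlier mark. By Proposition 1 and Lemma 2, the total error has mean $O(n^{-\infty})$.

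The variable $I(v,v')$ depends only on the sites visited by the two stopped searches. By (I), the covariance of two such variables is at most the probability that the four searches have a connected intersection graph. Lemma 6 therefore bounds the variance of the normalised sum by

$$C_K\frac{L^dM^3}{(ML^d)^2}\to0.$$

Let $\mu\to0$ and then $K\to\infty$. ∎

## Appendix: proof of Proposition 1

This is the block argument of Bezuidenhout and Grimmett [BeG]. Its extension to power-law kernels is due to Grimmett and Hiemer [GH, §7] and to Bethuelsen and Namugera [BN]. We give the version needed for our model.

Put $\Lambda_r=[-r,r]^d$. A *plate* is a translate of $\Lambda_r\times\{0\}$. Fix a small $\varepsilon>0$ and then a much smaller $\eta>0$. By ergodicity, we can choose $r$ so that the cluster of the plate at the origin is finite with probability less than $\eta^2$.

**Exits.** Follow paths from this plate until they first leave the box $\Lambda_l\times[0,t)$, and call their endpoints *exits*. Given the lists in the box, the cluster is finite with probability at least $(1-q)^{\#\text{exits}}$. By Lévy's zero–one law, on survival the number of exits tends to infinity along any increasing sequence of boxes with $l,t\to\infty$. In the same way, on survival the number of cluster sites at level $t$ tends to infinity.

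Let $\mathrm{Top}(l,t)$ count the exits with position in $\Lambda_l$. Let $\mathrm{Side}(l,t)$ count those with position in $\Lambda_{2l}\setminus\Lambda_l$. Under (S), there are no other exits when $l$ is large.

Under (L), condition on the open sites and the arrows within $\Lambda_l$. The exits outside $\Lambda_l$ are then independent. A level with $N$ reached open sites produces in mean at most $CNl^{-\alpha}$ exits outside $\Lambda_{2l}$. It produces in mean at least $cl^d\min(1,Nl^{-d-\alpha})\ge cNl^{-\alpha}$ exits in $\Lambda_{2l}\setminus\Lambda_l$. By the inequalities of Markov and Chebyshev, many distant exits force many side exits with high probability.

In both cases, for every $K$ and all large $l$ and $t$,

$$\mathbb P(\mathrm{Top}\le K,\ \mathrm{Side}\le K)<\eta^2 .$$

Choose $t$ large, and then $l\ge r$ large, so that $\mathbb P(\mathrm{Top}(l,t)>K)>1-\eta$. Paths confined to $\Lambda_l$ die out, so we can increase $t$ until this inequality holds at $t$ and fails at $t+1$. Harris's inequality then gives $\mathbb P(\mathrm{Side}(l,t+1)>K)>1-\eta$.

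**Moves.** By symmetry and Harris's inequality, each of the following has probability at least $1-\eta^{1/(d2^d)}$:

* there are at least $K/(d2^d)$ top exits in $[0,l]^d$;
* there are at least $K/(d2^d)$ side exits in $(l,2l]\times[0,2l]^{d-1}$.

From an exit at position $z$, the whole plate centred at $z+re_1$ is reached $2dr$ levels later with probability at least $c(r)$, using only positions in $z+re_1+\Lambda_r$. These attempts use lists outside the box, and they are independent for well-separated exits. Take $K$ large, put $t'=t+2dr$, and follow a side step by a top step.

This defines a *move*. With probability at least $1-2\varepsilon$, a plate reaches a whole plate displaced by a vector in $[l,5l]\times[0,4l]^{d-1}$. The move takes between $t'$ and $3t'$ levels and stays in $\Lambda_{7l}$. We always use the earliest available plate, so moves end at stopping times. Each coordinate may be reflected.

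Start from a plate centred in $\Lambda_{5l}\times[0,3t')$. Choose a target $\pm20le_1$, and reflect each move towards it. From the twentieth move on, the centre is within sup-distance $5l$ of the target. Put $H=66t'$. After between $21$ and $66$ moves, the level lies in $[H,H+3t')$. All paths used stay in $\Lambda_{32l}$.

**Comparison.** Call a set of sites at level $0$ *good* if, with probability at least $1-\sqrt\varepsilon$, it reaches through $\Lambda_{12l}$ a whole plate centred in $\Lambda_{5l}\times[0,3t')$. The plate at the origin is good.

Start from a good set, and apply Markov's inequality after such a plate has been reached. With probability $1-O(\sqrt\varepsilon)$, the set reached at level $H$ through $\Lambda_{32l}$ contains translates of good sets around both targets. Given the past, these events are finitely dependent along a row of blocks.

By [LSS], applied row by row, the cluster of a plate dominates planar oriented percolation with parameter close to $1$. The comparison uses only the tube $\mathbb Z\times[-32l,32l]^{d-1}$.

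**Tails.** This oriented percolation survives with positive probability, and its extinction time, when finite, has an exponential tail [Du]. From any reached site, try to create a plate and run the comparison. After each failure, restart from a site of the cluster at the current level, if there is one. A finite cluster has height at most the total duration of the failed attempts. This proves the first bound.

A set of $k$ sites at one level contains $ck^{1/d}$ sites that are more than $100l$ apart in one coordinate. Since $d\ge2$, they lie in disjoint tubes, which give independent attempts. So the set has a finite cluster with probability at most $e^{-ck^{1/d}}$.

A cluster with more than $k^2$ sites either reaches level $k$ or has at least $k$ sites at some level. The second bound follows by the Markov property at the first such level. ∎

## References

[AN] M. Aizenman, C. Newman, Tree graph inequalities and critical behavior in percolation models, *J. Stat. Phys.* 36 (1984).

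[BCDG] M. Birkner, J. Černý, A. Depperschmidt, N. Gantert, Directed random walk on the backbone of an oriented percolation cluster, *Electron. J. Probab.* 18 (2013).

[BCL] M. Bramson, J. T. Cox, J.-F. Le Gall, Super-Brownian limits of voter model clusters, *Ann. Probab.* 29 (2001).

[BDE] N. Barton, F. Depaulis, A. Etheridge, Neutral evolution in spatially continuous populations, *Theor. Popul. Biol.* 61 (2002).

[BDS] M. Birkner, A. Depperschmidt, T. Schlüter, Pair coalescence times of ancestral lineages of two-dimensional logistic branching random walks, arXiv:2405.02090.

[BeG] C. Bezuidenhout, G. Grimmett, The critical contact process dies out, *Ann. Probab.* 18 (1990).

[BGS] M. Birkner, N. Gantert, S. Steiber, Coalescing directed random walks on the backbone of a 1+1-dimensional oriented percolation cluster converge to the Brownian web, arXiv:1812.03733.

[BiG] M. Birkner, N. Gantert, Ancestral lineages in spatial population models with local regulation, arXiv:1912.02558.

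[BN] S. A. Bethuelsen, F. Namugera, The truncation property and continuity for the long-range contact process on $\mathbb Z^d$, arXiv:2604.15753.

[Du] R. Durrett, Oriented percolation in two dimensions, *Ann. Probab.* 12 (1984).

[Fe] J. Felsenstein, A pain in the torus, *Amer. Nat.* 109 (1975).

[Fo] R. Forien, Stochastic partial differential equations describing neutral genetic diversity under short range and long range dispersal, *Electron. J. Probab.* 27 (2022).

[FW] R. Forien, B. Wiederhold, Central limit theorems describing isolation by distance under various forms of power-law dispersal, arXiv:2211.16286.

[GH] G. Grimmett, P. Hiemer, Directed percolation and random walk, in *In and Out of Equilibrium*, Birkhäuser, 2002.

[Ku] T. Kuczek, The central limit theorem for the right edge of supercritical oriented percolation, *Ann. Probab.* 17 (1989).

[LSS] T. Liggett, R. Schonmann, A. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997).

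[Ma] G. Malécot, *Les mathématiques de l'hérédité*, Masson, 1948.

[Ne] C. Neuhauser, Ergodic theorems for the multitype contact process, *Probab. Theory Related Fields* 91 (1992).

[Sa1] S. Sawyer, Asymptotic properties of the equilibrium probability of identity in a geographically structured population, *Adv. Appl. Probab.* 9 (1977).

[Sa2] S. Sawyer, A limit theorem for patch sizes in a selectively-neutral migration model, *J. Appl. Probab.* 16 (1979).

[Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.

[Wr] S. Wright, Isolation by distance, *Genetics* 28 (1943).
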